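# σ-compact metrizable groups are bi-Lipschitz groups of compact metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melleray proved that every compact metrizable group is the isometry group of a compact metric space. We show that the space can be chosen so that every nonconstant Hölder self-map is an isometry. More generally, for every σ-compact metrizable group $G$ and compact subgroup $H$, there is a metric on the Hilbert cube whose nonconstant Lipschitz self-maps form $G$ and whose isometries form $H$. This characterizes the bi-Lipschitz groups of compact metric spaces and the quasisymmetry groups of metric continua. As an application, every σ-compact metrizable group is the quasi-isometry group of a locally finite hyperbolic graph.

## 1. Introduction

### Previous results

Write $Q=[0,1]^{\mathbb N}$. Gao and Kechris [GK] proved that every Polish group is the isometry group of a Polish metric space. Melleray [M] proved that every compact metrizable group is the isometry group of a compact metric space. Malicki and Solecki [MS] proved the analogue for locally compact Polish groups and proper metric spaces.

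The strongest refinements we know are due to Niemiec. He showed that the three spaces can be taken homeomorphic to $\ell_2$, $Q$ and $Q\setminus\{\mathrm{pt}\}$ respectively [N1]. He also characterized the transformation groups that are full isometry groups of proper metrics [N2]. By [N2] and Ishiki [I], a generic metric on a compact metrizable space with at least three points has no nontrivial isometry.

These results control isometries only. In other directions:

- Trnková [T] realized every abstract monoid by the nonconstant continuous self-maps of a metric space, which need not be compact.
- Hamenstädt [H] and Choi and Kim [CK] made actions of finitely generated and countable groups, respectively, bi-Lipschitz by changing the metric. This places the group inside the bi-Lipschitz group, without giving equality.
- Heim, MacManus and Mineh [HMM] realized every countable group as the quasi-isometry group of a proper geodesic space. Their space can be taken hyperbolic when the group is hyperbolic.

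### Conventions

A *continuum* is a compact connected metrizable space with more than one point. For compact $X$, the monoid $C(X,X)$ and its subsets carry the uniform topology.

A *modulus* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)\to0$ as $t\to0$. A self-map $f$ of $(X,e)$ *has modulus* $\omega$ if $e(fx,fy)\le\omega(e(x,y))$ for all $x,y$. Every Hölder map, and in particular every Lipschitz map, has one of the moduli $j\max(t,t^{1/j})$, $j\ge1$.

An embedding $f$ is *$\eta$-quasisymmetric*, for a homeomorphism $\eta$ of $[0,\infty)$, if
$$e(fx,fy)\le \eta\big(e(x,y)/e(x,z)\big)\,e(fx,fz)\qquad(x\ne z).$$
On a connected space one can always take $\eta$ to be one of the functions $\eta_j(t)=j\max(t^j,t^{1/j})$ [TV]. In particular, quasisymmetric maps of bounded connected spaces are Hölder.

A *weight* on a monoid $S$ is a function $L:S\to[1,\infty)$ with $L(1)=1$ and $L(st)\le L(s)L(t)$. A weight on a topological monoid is *proper* if all the sets $\{L\le B\}$ are compact.

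### New results

**Theorem A.** *Let $G$ be a σ-compact metrizable group and $H$ a compact subgroup. There are a compatible metric $e$ on $Q$ and a topological group embedding $G\subset\operatorname{Homeo}(Q)$ such that:*

1. *the nonconstant Lipschitz self-maps of $(Q,e)$ are exactly the elements of $G$;*
2. *the quasisymmetric self-embeddings of $(Q,e)$ are exactly the elements of $G$;*
3. *$\operatorname{Iso}(Q,e)=H$;*
4. *if $G=H$, every nonconstant Hölder self-map of $(Q,e)$ is an isometry.*

Melleray's theorem, with Niemiec's refinement to $Q$, is assertion 3 in the case $G=H$. The class of groups in Theorem A cannot be enlarged:

**Corollary.** *For a topological group $G$ the following are equivalent:*

- *$G$ is σ-compact and metrizable;*
- *$G$ is isomorphic to the group of all bi-Lipschitz homeomorphisms of a compact metric space;*
- *$G$ is isomorphic to the group of all quasisymmetric homeomorphisms of a metric continuum.*

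We can also treat monoids and prescribe every Lipschitz constant.

**Theorem B.** *Let $Y$ be a nonempty compact metrizable space, $S$ a submonoid of $C(Y,Y)$, and $L$ a proper weight on $S$. Then $S$ is topologically isomorphic to the monoid of all nonconstant Lipschitz self-maps of $(Q,e)$ for some compatible metric $e$, with $\operatorname{Lip}_e(s)=L(s)$ for all $s$. In particular, this holds for every compact metrizable topological monoid, with $L\equiv1$.*

Both theorems come from a statement about generic metrics on a given space.

**Theorem C.** *Let $X$ be a continuum, $S$ a submonoid of $C(X,X)$, and $L$ a proper weight on $S$. Suppose that $(s,x)\mapsto sx$ is injective on $S\times D$ for some dense $D\subset X$. Then the compatible metrics $e$ with $\operatorname{Lip}_e(s)\le L(s)$ for all $s$ form a nonempty Baire space in the uniform topology. For a comeagre set of such $e$:*

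1. *the nonconstant Lipschitz self-maps are exactly the elements of $S$, and $\operatorname{Lip}_e=L$ on $S$;*
2. *every quasisymmetric self-embedding belongs to $S$;*
3. *if $L\equiv1$, every nonconstant self-map having a modulus from a countable family fixed in advance belongs to $S$.*

The two noncompact realization theorems improve in the same way.

**Theorem D.**

1. *For every Polish group $G$ there is a bounded complete compatible metric on $\ell_2$ with isometry group isomorphic to $G$, for which every nonconstant Hölder self-map is an isometric embedding.*
2. *For every locally compact Polish group $G$ there is a proper compatible metric on $Q\setminus\{\mathrm{pt}\}$ with isometry group isomorphic to $G$, for which every nonconstant Hölder self-map is a surjective isometry.*

**Theorem E.** *Every σ-compact metrizable group is abstractly isomorphic to the quasi-isometry group of a connected, locally finite, Gromov hyperbolic graph. Every Polish group is abstractly isomorphic to the quasi-isometry group of a connected countable hyperbolic graph.*

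So proper hyperbolic spaces realize all countable groups, and also all second countable locally compact groups. We do not claim that the graphs have bounded degree.

**Method.** We perturb a metric by at most $\varepsilon$ so that moving any appreciable distance costs at least $\varepsilon$, except along the $S$-translates of one finite configuration. A map with a given modulus must then nearly collapse the configuration or send it close to one translate. The configuration consists of mutually incomparable pieces, which forces the map to be nearly constant or close to an element of $S$. Baire's theorem finishes the proof.

Incomparable pieces are a classical rigidity device, used in the constructions of de Groot, Cook and Trnková (see [T]). The use of Keller's theorem to obtain the Hilbert cube follows [N1].

## 2. The general theorem

In Sections 2–5, $(X,d_0)$ is a connected separable metric space with more than one point. We are given a monoid $S$ of self-maps of $X$, containing the identity, and a weight $L$ with $\operatorname{Lip}_{d_0}(s)\le L(s)$ for all $s\in S$.

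Let $\mathcal M$ be the set of metrics $e$ on $X$ that are uniformly equivalent to $d_0$ and satisfy
$$\|e-d_0\|_\infty<\infty,\qquad e(sx,sy)\le L(s)\,e(x,y)\quad(s\in S,\ x,y\in X).$$
Give $\mathcal M$ the supremum distance. The $d_0$-uniformly continuous pseudometrics satisfying these two conditions form a complete metric space. Inside it, $\mathcal M$ is defined by the countably many open conditions
$$\inf\{e(x,y):d_0(x,y)\ge1/n\}>0.$$
Hence $\mathcal M$ is a Baire space, and it contains $d_0$. If $d_0$ is complete, bounded or proper, so is every $e\in\mathcal M$.

For sequences in $X$, write $u_k\approx v_k$ if $d_0(u_k,v_k)\to0$. Any fixed member of $\mathcal M$ defines the same relation. A sequence $(s_k)$ in $S$ is *bounded* if $\sup_kL(s_k)<\infty$. Write $s_k\sim t_k$ if $s_kz\approx t_kz$ for every $z\in X$.

**Definition.** A set $D\subset X$ is *free* if, for all $x,y\in D$ and all bounded sequences $(s_k),(t_k)$ in $S$,
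$$s_kx\approx t_ky\quad\Longrightarrow\quad x=y\ \text{ and }\ s_k\sim t_k .$$

**Theorem 1.** *Suppose $X$ has a dense free subset, and fix a countable family of moduli. For a comeagre set of $e\in\mathcal M$, the following hold for self-maps of $(X,e)$.*

(a) *If $L\equiv1$, every nonconstant map with a modulus from the family is a pointwise limit of a sequence in $S$.*

(b) *If $f$ is nonconstant and Lipschitz and $B>\operatorname{Lip}_e(f)$, then $f$ is a pointwise limit of a sequence in $\{L\le B\}$.*

(c) *If $X$ is compact, every quasisymmetric embedding is a pointwise limit of a bounded sequence in $S$.*

Fix a dense free set $D$ until the end of Section 5.

## 3. Metrics with shortcuts

Fix $d\in\mathcal M$ and $\varepsilon>0$. Fix also a finite set $F\subset D$ with at least two points, and a metric $q\ge d$ on $F$. For an integer $k\ge1$, consider finite paths in $X$ made of two kinds of steps:

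- an *ordinary step* from any $u$ to any $v$, of cost $k\,d(u,v)$;
- a *shortcut* from $sx$ to $sy$, where $s\in S$ and $x\ne y$ lie in $F$, of cost $L(s)q(x,y)$.

Let $p_k(u,v)$ be the minimum of $\varepsilon$ and the infimal total cost of a path from $u$ to $v$. This is a pseudometric. Put
$$d_k=\max(d,p_k).$$
Applying $t\in S$ to a path gives a path whose cost is at most $L(t)$ times the original cost. As $L(t)\ge1$, it follows that $p_k(tu,tv)\le L(t)p_k(u,v)$. Moreover,
$$d\le d_k\le kd,\qquad d_k\le\max(d,\varepsilon),\qquad d_k\le q\ \text{ on }F. \tag{1}$$
Thus $d_k\in\mathcal M$ and $\|d_k-d\|_\infty\le\varepsilon$.

When passing to subsequences we keep the original indices $k$.

**Lemma 2.** *Let $c\le\varepsilon$, and suppose $p_k(u_k,v_k)<c$ for infinitely many $k$. Along a subsequence of these $k$, one of the following holds:*

(i) *$u_k\approx v_k$;*

(ii) *there are distinct $x,y\in F$ and a bounded sequence $(s_k)$ such that*
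$$u_k\approx s_kx,\qquad v_k\approx s_ky,\qquad L(s_k)q(x,y)<c.$$

*Proof.* Choose paths of cost less than $c$. Let $q_0$ be the least positive value of $q$. Each path has at most $\varepsilon/q_0$ shortcuts, and each element of $S$ used has weight at most $\varepsilon/q_0$. Along a subsequence, the shortcuts are, in order,
$$(s^1_kx_1,s^1_ky_1),\ \dots,\ (s^m_kx_m,s^m_ky_m),$$
where $m$ and the points $x_i,y_i\in F$ do not depend on $k$.

The ordinary steps have total $d$-length less than $\varepsilon/k$. If $m=0$, this gives (i). Otherwise it gives
$$u_k\approx s_k^1x_1,\qquad s^i_ky_i\approx s_k^{i+1}x_{i+1}\quad(i<m),\qquad s^m_ky_m\approx v_k.$$
By freeness, $y_i=x_{i+1}$ and $s^i_k\sim s^{i+1}_k$.

Let $s_k$ have least weight among $s^1_k,\dots,s^m_k$. Then $u_k\approx s_kx_1$, $v_k\approx s_ky_m$, and
$$L(s_k)q(x_1,y_m)\le\sum_iL(s_k^i)q(x_i,y_i)<c.$$
This gives (i) if $x_1=y_m$, and (ii) otherwise. ∎

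**Lemma 3.** *If $z\in D\setminus F$ and $w\in X\setminus\{z\}$, then $p_k(z,w)=\varepsilon$ for all large $k$.*

*Proof.* Otherwise apply Lemma 2 with $c=\varepsilon$. Alternative (i) gives $z=w$. Alternative (ii) gives $z\approx s_kx$ with $x\in F$, so $z=x$ by freeness. Both are impossible. ∎

## 4. A rigid finite configuration

**Proposition 4.** *Let $d\in\mathcal M$, let $A=\{a_1,\dots,a_n\}\subset X$ be nonempty, and let $\Omega$ be a modulus. Suppose $0<\ell<\varepsilon$ and $\Omega(\ell)<\varepsilon$. Put $\Delta=2\Omega(\varepsilon)+2\varepsilon$. One can choose $(F,q)$ as in Section 3 so that the following holds.*

*Suppose maps $f_k:X\to X$ satisfy, for all large $k$,*
$$d_k(f_kx,f_ky)<\Omega(d_k(x,y))\qquad\text{for all distinct }x,y\in A\cup F. \tag{2}$$
*Then, for infinitely many $k$, either $\operatorname{diam}_df_k(A)<\Delta$, or there is $s\in S$ with*
$$L(s)\le\Omega(\ell)/\ell,\qquad \max_{a\in A}d(f_ka,sa)<\Delta.$$

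*Proof.*

**Step 1: the configuration.** We choose disjoint finite sets $F_0,\dots,F_n\subset D$ recursively. Given $F_0,\dots,F_{i-1}$, put
$$K_i=1+|F_0|+\dots+|F_{i-1}|.$$
Let $r_i$ be the minimum of $\ell$ and all positive $d$-distances in $F_0\cup\dots\cup F_{i-1}$. In particular, $K_0=1$ and $r_0=\ell$. Choose $\tau_i>0$ with
$$\Omega(K_i\tau_i)<r_i. \tag{3}$$

The space $X$ has no isolated points, so $D\setminus\bigcup_{j<i}F_j$ is dense. In a dense subset of a connected metric space, any two points are joined by a finite chain with arbitrarily small steps. We can therefore choose a finite $F_i\subset D\setminus\bigcup_{j<i}F_j$ such that:

- for each $j=1,\dots,n$, it contains a point $a_{ij}$ with $d(a_{ij},a_j)<\ell/2$;
- it is connected by its *inner edges*, meaning the pairs of distinct points of $F_i$ at $d$-distance less than $\tau_i$.

Let $F=\bigcup_iF_i$. Give $F_i$ the metric $K_id$. For $i=1,\dots,n$, join $a_{0i}\in F_0$ to $a_{ii}\in F_i$ by a *link* of length $\ell$. Let $q$ be the resulting shortest-path metric on $F$. The pieces are joined in the pattern of a star, so:

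- $q=K_id$ on $F_i$;
- $q\ge\ell$ between different pieces;
- $q(x,y)\ge d(x,a_{0i})+\ell$ whenever $x\in F_0$, $y\in F_i$ and $i\ge1$.

Also $q\ge d$, because $K_i\ge1$ and $d(a_{0i},a_{ii})<\ell$.

Call the inner edges and the links *edges*. They make $F$ a connected graph, and every edge $\{x,y\}$ satisfies $\Omega(q(x,y))<\varepsilon$.

Now let $(f_k)$ satisfy (2). By (1), $d_k(a_j,a_{ij})\le\varepsilon$. Hence, for large $k$,
$$d(f_ka_j,f_ka_{ij})\le\Omega(\varepsilon)\qquad\text{for all }i,j. \tag{4}$$
The first conclusion of the proposition therefore holds if, along a subsequence,
$$\limsup_k\operatorname{diam}_df_k(F_i)\le\ell\quad\text{for some }i. \tag{5}$$

**Step 2: reduction to a self-map of $F$.** For every edge $\{x,y\}$, (1) and (2) give
$$p_k(f_kx,f_ky)<\Omega(q(x,y))<\varepsilon.$$
Apply Lemma 2 to each edge in turn, with $c=\Omega(q(x,y))$, passing to a subsequence each time. If alternative (i) holds for every edge, then (5) holds and we are done.

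Otherwise, take the sequence $(s_k)$ given by (ii) for one edge. We claim that for each $x\in F$ there is a unique $\varphi(x)\in F$ with
$$f_kx\approx s_k\varphi(x).$$
Uniqueness follows from freeness. Existence holds at the ends of the chosen edge, and it propagates along edges. Indeed, suppose $\varphi(x)$ exists and $\{x,y\}$ is an edge. In case (i), take $\varphi(y)=\varphi(x)$. In case (ii), we have $f_kx\approx t_kx'$ and $f_ky\approx t_ky'$, with $x',y'\in F$ and $(t_k)$ bounded. Freeness gives $x'=\varphi(x)$ and $t_k\sim s_k$, so we take $\varphi(y)=y'$.

The same argument shows that, for every edge $\{x,y\}$ with $\varphi(x)\ne\varphi(y)$, there is a sequence $t_k\sim s_k$ with
$$L(t_k)\,q(\varphi x,\varphi y)<\Omega(q(x,y)). \tag{6}$$
In particular, $q(\varphi x,\varphi y)\le\Omega(q(x,y))$ for every edge.

**Step 3: each piece is preserved.** If $\{x,y\}$ is an inner edge of $F_i$, then (3) gives
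$$q(\varphi x,\varphi y)<r_i\le\ell.$$
Thus $\varphi(F_i)$ lies in a single piece $F_j$.

Suppose $j<i$. Distinct points of $F_j$ have $q$-distance at least $r_i$. So $\varphi$ is constant on $F_i$, and (5) holds.

Suppose $j>i$. For an inner edge $\{x,y\}$ of $F_i$, either $f_kx\approx f_ky$, or (6) gives
$$d(t_k\varphi x,t_k\varphi y)\le L(t_k)\,\frac{q(\varphi x,\varphi y)}{K_j}<\frac{\ell}{K_j}.$$
In both cases $\limsup_k d(f_kx,f_ky)\le\ell/K_j$. Any two points of $F_i$ are joined by fewer than $|F_i|\le K_j$ inner edges, so (5) holds again.

We may therefore assume that $\varphi(F_i)\subset F_i$ for all $i$.

**Step 4: the links locate the points of $A$.** Fix $i\ge1$. The ends of the $i$-th link have images in $F_0$ and $F_i$, so these images are distinct. By (6) and the third property of $q$, there is a sequence $t^i_k\sim s_k$ with
$$L(t_k^i)\big(d(\varphi a_{0i},a_{0i})+\ell\big)<\Omega(\ell)<\varepsilon .$$
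Consequently $L(t^i_k)\le\Omega(\ell)/\ell$. Since $d(a_{0i},a_i)<\ell$, we also get
$$d(t_k^i\varphi a_{0i},\,t_k^ia_i)<\varepsilon.$$
Finally, $f_ka_{0i}\approx t^i_k\varphi a_{0i}$ and $t^i_ka_i\approx t^1_ka_i$. Together with (4), these give
$$\limsup_kd(f_ka_i,t^1_ka_i)\le\Omega(\varepsilon)+\varepsilon<\Delta\qquad(i=1,\dots,n).$$
The second conclusion holds with $s=t^1_k$ for all large $k$ in the subsequence. ∎

## 5. Proof of Theorem 1

A *test* consists of a condition on self-maps and a number $B$. We use the following countably many tests.

(a) If $L\equiv1$: the condition "has modulus $\omega$", for $\omega$ in the given family, with $B=1$.

(b) For rationals $0<C<B$: the condition "is $C$-Lipschitz", with the number $B$.

(c) If $X$ is compact: the condition "is $\eta$-quasisymmetric", for $\eta=\eta_j$. Here put
$$\psi(u)=2\eta(4)\eta(4u)+u,$$
fix $u_0\in(0,1)$ with $\psi(u_0)<1$, and let $B=1/u_0$.

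Fix a test, a nonempty finite $A\subset X$, and $\delta>0$. Call $e\in\mathcal M$ *good* if every self-map $f$ of $(X,e)$ satisfying the condition has at least one of these properties:

- $\operatorname{diam}_ef(A)<\delta$;
- $\max_{a\in A}e(fa,sa)<\delta$ for some $s\in S$ with $L(s)\le B$.

**Claim.** *The good metrics have dense interior in $\mathcal M$.*

*Proof.* Fix $d\in\mathcal M$. For $\varepsilon>0$, define in the three cases respectively
$$\Omega(t)=\omega(2t)+t,\qquad \Omega(t)=Bt,\qquad \Omega(t)=\varepsilon\,\psi(t/\varepsilon).$$
In each case $\Omega(\varepsilon)\to0$ as $\varepsilon\to0$. Take $\varepsilon$ arbitrarily small, with $2\Omega(\varepsilon)+3\varepsilon<\delta$.

In cases (a) and (b), choose any $\ell\in(0,\varepsilon)$ with $\Omega(\ell)<\varepsilon$. In case (c), take $\ell=u_0\varepsilon$, which has the same properties. In every case, $L(s)\le\Omega(\ell)/\ell$ implies $L(s)\le B$.

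Let $F$, $q$ and $d_k$ be given by Proposition 4. Since $\|d_k-d\|_\infty\le\varepsilon$, it suffices to show that some $d_k$ is an interior point of the good set.

Suppose not. Choose metrics $e_k\in\mathcal M$ that are not good, with $\|e_k-d_k\|_\infty<1/k$, and maps $f_k$ witnessing this. We will verify (2). Since $e_k\le d+\varepsilon+1/k$ and $\Delta+\varepsilon<\delta$, Proposition 4 then contradicts the choice of $f_k$ for some large $k$.

The set $A\cup F$ is finite and $d_k\ge d$. Hence, for each fixed $\theta>0$, all large $k$, and all distinct $x,y\in A\cup F$,
$$e_k(x,y)\le(1+\theta)d_k(x,y),\qquad d_k(f_kx,f_ky)<e_k(f_kx,f_ky)+\theta\,d_k(x,y). \tag{7}$$

In case (a), (2) follows by taking $\theta=1$. In case (b), it follows by taking $\theta$ with $C(1+\theta)+\theta\le B$.

In case (c), cover $X$ by $N$ sets of $d$-diameter at most $\varepsilon$. Fix $x\in A\cup F$. Choose $N+1$ distinct points of $D\setminus(F\cup\{x\})$ within $d$-distance $\varepsilon/2$ of $x$. By Lemma 3, for large $k$ these points and $x$ have all mutual $d_k$-distances equal to $\varepsilon$. Their mutual $e_k$-distances then lie in $[\varepsilon/2,2\varepsilon]$.

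Two of the chosen points, say $z$ and $z'$, have their $f_k$-images in the same member of the cover. By (1), $e_k(f_kz,f_kz')\le2\varepsilon$. Quasisymmetry at $z$ gives
$$e_k(f_kz,f_kx)\le2\varepsilon\eta(4).$$
Let $y\in A\cup F$ with $y\ne x$. Quasisymmetry at $x$, together with (7) for $\theta=1$, gives
$$e_k(f_kx,f_ky)\le2\varepsilon\,\eta(4)\,\eta\big(4d_k(x,y)/\varepsilon\big).$$
The second inequality in (7) now yields (2). This proves the claim. ∎

Let $(a_n)$ be dense in $X$. By the claim, the metrics that are good for every test and every pair
$$A=\{a_1,\dots,a_n\},\qquad\delta=1/n$$
form a comeagre set. Let $e$ belong to it, and let $f$ be a nonconstant map satisfying the condition of a test.

As $f$ is continuous, $\operatorname{diam}_ef(\{a_1,\dots,a_n\})\ge1/n$ for large $n$. So there are $s_n\in S$ with $L(s_n)\le B$ and $s_na_i\to fa_i$ for every $i$. The maps $s_n$ are all $B$-Lipschitz, so $s_n\to f$ pointwise on $X$. This proves (a), (b) and (c). ∎

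## 6. Compact spaces

### Proof of Theorem C

Choose a compatible metric $\rho\le1$ on $X$. Adapting the weighted averaging of [H], put
$$d_0(x,y)=\sup_{s\in S}\frac{\rho(sx,sy)}{L(s)}.$$
Then $d_0\ge\rho$. The terms with $L(s)>B$ are less than $1/B$, and the compact family $\{L\le B\}$ is equicontinuous. Thus $d_0$ is compatible. Submultiplicativity gives $\operatorname{Lip}_{d_0}(s)\le L(s)$. Since $X$ is compact, $\mathcal M$ is exactly the space of metrics in the statement.

The set $D$ is free. Indeed, suppose $s_kx\approx t_ky$, where $x,y\in D$ and the sequences are bounded. Every subsequence has a further subsequence on which $s_k\to s$ and $t_k\to t$ uniformly, with $s,t\in S$. Then $sx=ty$, so $x=y$ and $s=t$. It follows that $s_k\sim t_k$.

Apply Theorem 1. By compactness, each set $\{L\le B\}$ is closed under pointwise limits. So all the maps in (a), (b) and (c) belong to $S$.

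Conversely, each $s\in S$ is Lipschitz, and it is nonconstant because it is injective on $D$. Part (b) gives $L(s)\le B$ for every $B>\operatorname{Lip}_e(s)$. Hence $\operatorname{Lip}_e(s)=L(s)$. ∎

### Actions on the Hilbert cube

**Lemma 5.** *For every nonempty compact metrizable $Y$ there are a topological monoid embedding $C(Y,Y)\to C(Q,Q)$ and a dense set $D\subset Q$ such that $(s,x)\mapsto sx$ is injective on $C(Y,Y)\times D$.*

*Proof.* Let $P(Y)$ be the space of Borel probability measures on $Y$, with the weak* topology. Put
$$X=P(Y)^{\mathbb N}\times[0,1]^{\mathbb N}.$$
This is an infinite-dimensional compact metrizable convex subset of a locally convex space. By Keller's theorem [BP], it is homeomorphic to $Q$.

Let $C(Y,Y)$ act by push-forward on each copy of $P(Y)$, and trivially on $[0,1]^{\mathbb N}$. If $s_k\to s$ uniformly, then $h\circ s_k\to h\circ s$ uniformly for every continuous real function $h$ on $Y$. So the homomorphism $C(Y,Y)\to C(X,X)$ is continuous. Restricting to Dirac masses shows that it is an embedding.

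Let $(U_m)$ be a countable base of nonempty open sets of $X$, and let $Y_0\subset Y$ be countable and dense. Choose $x_m=(\mu^m,t_m)\in U_m$ so that the $t_m$ are distinct and the coordinates of $\mu^m$ include every $\delta_y$ with $y\in Y_0$. This is possible because a basic open set restricts only finitely many coordinates.

If $sx_m=s'x_{m'}$, then $t_m=t_{m'}$, so $m=m'$. Then $s=s'$ on $Y_0$, and hence on $Y$. Take $D=\{x_m:m\in\mathbb N\}$. ∎

**Proof of Theorem B.** Combine Lemma 5 and Theorem C. A compact metrizable topological monoid $S$ embeds in $C(S,S)$ by left translations. ∎

**Proof of Theorem A.** The group $G$ is second countable. By Uspenskij's theorem [U], every second countable Hausdorff group embeds topologically in $\operatorname{Homeo}(Q)$. Lemma 5 then gives an embedding $G\subset\operatorname{Homeo}(Q)$ satisfying the injectivity hypothesis of Theorem C.

Write $G=\bigcup_{n\ge1}C_n$ with each $C_n$ compact and $1\in C_1$. Define compact sets
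$$W_0=H,\qquad W_n=H\Big(C_n\cup\bigcup_{0<i<n}W_iW_{n-i}\Big)H .$$
They increase, cover $G$, and satisfy $W_iW_j\subset W_{i+j}$. Thus
$$L(g)=2^{\min\{n\,:\,g\in W_n\}}$$
is a proper weight with $\{L=1\}=H$.

Apply Theorem C with the Hölder moduli. This gives assertion 1. Every element of $G$ is bi-Lipschitz, hence quasisymmetric, which gives assertion 2. The elements of $H$ and their inverses are 1-Lipschitz, while every other element has Lipschitz constant at least 2. This gives assertion 3. If $G=H$, then $L\equiv1$, which gives assertion 4. ∎

**Proof of the Corollary.** Theorem A gives both realizations. Conversely, the homeomorphism group of a compact metric space is metrizable. By Arzelà–Ascoli, the $j$-bi-Lipschitz homeomorphisms form a compact set. So do the $\eta_j$-quasisymmetric homeomorphisms $f$ for which $f$ and $f^{-1}$ have modulus $j\max(t,t^{1/j})$. These sets exhaust the bi-Lipschitz group and, for a continuum, the quasisymmetry group. ∎

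### Other spaces

**Corollary 6.** *Let a compact metrizable group $G$ act continuously and nontransitively on a continuum $X$. Suppose the points with trivial stabilizer are dense. Then, for a generic invariant metric on $X$, the nonconstant Hölder self-maps are exactly the elements of $G$.*

*Proof.* An orbit with nonempty interior would be open and closed, and hence equal to $X$. So orbits are closed and nowhere dense. Recursively choose, in each member of a countable base, a point with trivial stabilizer outside the orbits of the earlier points. Apply Theorem C to this dense set, with $L\equiv1$. ∎

Here are three instances.

- For any $G$, one can take the cone over $G$. It has dimension at most $\dim G+1$.
- For a closed subgroup $G\subset O(n)$, one can take the unit sphere of $M_n(\mathbb R)\oplus\mathbb R^2$, with $G$ acting by left multiplication on the first summand.
- For trivial $G$, one can take any continuum. Thus a generic metric on a continuum has no Hölder self-maps other than the identity and the constants.

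## 7. Proof of Theorem D

In both parts we apply Theorem 1(a) with $S=G$, $L\equiv1$ and the Hölder moduli. Every $e\in\mathcal M$ is then $G$-invariant.

**Part 1.** Choose a bounded compatible left-invariant metric $\rho$ on $G$. Put $v=1+\rho(1,\cdot)\in C_b(G)$, and let $E$ be the closed linear span of the left translates of $v$. This is a nonzero separable Banach space. The group $G$ acts on it continuously by linear isometries, and
$$\|gv-hv\|=\rho(g,h).$$

Let $X=\ell_2(E)\oplus\mathbb R$, with the diagonal action on $\ell_2(E)$ and the trivial action on $\mathbb R$. Put $d_0(x,y)=\min(1,\|x-y\|)$. By Kadec's theorem [BP], every separable infinite-dimensional Banach space, and so $X$, is homeomorphic to $\ell_2$.

Choose a countable dense set $D$ of points of the form
$$\big((b_1,\dots,b_n,\lambda v,0,0,\dots),t\big),\qquad\lambda\ne0,$$
with pairwise distinct last coordinates $t$. Suppose $g_kx\approx h_ky$ with $x,y\in D$. The last coordinate gives $x=y$. The coordinate $\lambda v$ gives $h_k^{-1}g_k\to1$, so $g_k\sim h_k$. Thus $D$ is free.

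Let $e$ be given by Theorem 1. It is bounded and complete. Every nonconstant Hölder self-map is a pointwise limit of elements of $G$, and hence an isometric embedding. In particular, $G$ is dense in $\operatorname{Iso}(X,e)$.

The formula for $\|gv-hv\|$ shows that $G\to\operatorname{Iso}(X,e)$ is a topological embedding. A Polish subgroup of a Polish group is closed, so $G=\operatorname{Iso}(X,e)$.

**Part 2.** Put $M=Q\setminus\{\mathrm{pt}\}$. By [N1], $G$ is the isometry group of a proper metric on $M$, so it acts properly on $M$. By [U] and Lemma 5, $G$ also acts continuously on $Q$, with a dense set $D'$ of points that have trivial stabilizers and distinct orbits.

The diagonal action on $X=M\times Q$ is proper. Since $M\cong Q\times[0,\infty)$ (see [N1]), the space $X$ is connected and homeomorphic to $M$.

Abels, Manoussos and Noskov [AMN] proved that a proper action of a locally compact group on a locally compact, σ-compact metrizable space preserves a proper compatible metric. Let $d_0$ be such a metric on $X$.

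Choose a countable dense $D\subset X$ whose points have pairwise distinct second coordinates in $D'$. If $g_kx\approx h_ky$ with $x,y\in D$, then $h_k^{-1}g_kx\to y$. By properness, the sequence $h_k^{-1}g_k$ is relatively compact. Each cluster point $g$ satisfies $gx=y$, which forces $x=y$ and $g=1$. Hence $h_k^{-1}g_k\to1$. This shows both that $D$ is free and that pointwise convergence on $X$ induces the topology of $G$.

Let $e$ be given by Theorem 1. It is proper. Properness of the action implies that a pointwise limit of a sequence in $G$ belongs to $G$. So the nonconstant Hölder self-maps are exactly the elements of $G$. ∎

## 8. Proof of Theorem E

Let $(Z,e)$ be the space given by Theorem A with $H=\{1\}$, or by Theorem D(1) in the Polish case. It is bounded, complete, connected and separable. Its bi-Lipschitz group and its quasisymmetry group both equal $G$. In the Polish case this holds because quasisymmetric homeomorphisms of $Z$ are Hölder.

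Let $\Gamma$ be the truncated hyperbolic approximation of $Z$. We use these standard facts ([BuS, Chapters 5–7]; see also [BoS]).

- $\Gamma$ is a connected hyperbolic graph with a root $o$. Its levels are maximal separated nets of $Z$ at geometrically decreasing scales, and edges join only equal or consecutive levels. Every vertex lies on a geodesic ray from $o$.
- $\partial\Gamma=Z$, and $e(\xi,\zeta)$ is comparable to $a^{-(\xi|\zeta)_o}$ for some $a>1$.
- Every self-quasi-isometry of $\Gamma$ induces a quasisymmetric homeomorphism of $Z$. Every bi-Lipschitz homeomorphism of $Z$ is induced in this way.

The graph is countable, and it is locally finite when $Z$ is compact. The last fact gives a surjective homomorphism $\operatorname{QI}(\Gamma)\to G$. It remains to prove injectivity.

Let a quasi-isometry $\Phi$ induce the identity on $Z$. Let $v$ be a vertex at distance $n$ from $o$, lying on a ray to $\xi\in Z$. By connectedness, there is $\zeta\in Z$ with
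$$e(\xi,\zeta)=\tfrac13a^{-n}\operatorname{diam}Z.$$
Then $(\xi|\zeta)_o=n+O(1)$. Here and below the constants do not depend on $v$.

Consequently, whenever $u_m\to\xi$ and $w_m\to\zeta$, the vertex $v$ is within $O(1)$ of a centre of the triangle $(o,u_m,w_m)$ for all large $m$. This also applies to the sequences $\Phi u_m\to\xi$ and $\Phi w_m\to\zeta$.

By stability of quasi-geodesics, $\Phi v$ is within $O(1)$ of a centre of $(\Phi o,\Phi u_m,\Phi w_m)$. Replacing $\Phi o$ by $o$ moves this centre a bounded distance. So $\Phi v$ is within $O(1)$ of $v$, and $\Phi$ is trivial in $\operatorname{QI}(\Gamma)$. ∎

## 9. Sharpness

1. **"Hölder" cannot be replaced by "continuous" in Theorem A(4).** A compact full homeomorphism group of a compact metric space is zero-dimensional [K]. So the statement would fail for the circle group. Theorem C nevertheless allows any countable family of moduli.
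2. **Connectedness is necessary.** A disconnected compact metric space with at least three points has a two-valued Lipschitz self-map. This map is neither constant nor injective.
3. **Nontransitivity cannot be dropped from Corollary 6.** The map $z\mapsto z^2$ is 2-Lipschitz for every rotation-invariant metric on the circle.
4. **Surjectivity cannot be added to Theorem D(1).** Suppose $G$ has a nonconvergent left-Cauchy sequence, as the infinite symmetric group does. On any complete metric space with isometry group $G$, this sequence converges pointwise to a nonsurjective isometric embedding.
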